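# How far a Chern number protects transverse transport in a two-dimensional quasiperiodic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Chern insulators with finite-range hopping in a potential that is quasiperiodic in one direction. Numerical work has suggested that transverse localization sets in where the topological gap closes. We prove that the Chern number does protect transverse motion, but only up to a separate scale. Every such insulator keeps a positive transverse Drude weight up to a potential strength bounded below by a power of its gap, uniformly over all models with a given number of orbitals and hopping range. The power is at least two. In a two-band model with longitudinal hopping of order $\mu$, the gap closes exactly at $V=1$, whereas the whole spectrum localizes at $V=(1+o(1))/4\mu$. In the dice-lattice model for which the coincidence was proposed, we find a regime where localized and ballistic states coexist on both sides of the gap closing. The results hold for every Diophantine frequency, including the golden mean.

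## Introduction.—

A Chern insulator has a gapped bulk, a quantized Hall conductance and chiral edge modes [1,2]. Its Chern number also constrains the bulk states: under random disorder they cannot all localize [3–5]. These theorems do not say in which direction the states spread. They therefore leave open what happens across a striped potential, where motion along the stripes is free.

Cheng, Asgari and Gao [6] examined this case numerically, for a Haldane-type dice lattice with an Aubry–André potential [7] depending on one coordinate. At one set of hopping parameters they found that the gap closes and the states localize transversely at the same strength, $V\approx0.82J$. They concluded that the delocalized states are topological.

Work on Thouless pumps, where time replaces the longitudinal momentum, points the other way. Simulations [8,9] and an experiment [10] show quantized pumping with localized instantaneous eigenstates. A related Chern insulator at irrational flux shows a persistent critical phase [11]. On the rigorous side, ballistic transport at weak quasiperiodic coupling is known for scalar chains [12,13], where topology plays no role. To our knowledge, no theorem has related the Chern number to transverse transport.

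Here we give such a relation and show its limits. Theorem 1 proves that a nonzero Chern number forces transverse ballistic transport at weak potential, with a model-independent threshold. Theorem 2 locates both transitions in a two-band model and shows that their ratio can be arbitrarily large. Theorem 3 shows that they do not coincide in general in the model of Ref. [6].

## Model.—

Cells are labeled by $(m,n)\in\mathbb Z^2$ and carry $N$ orbitals. The Hamiltonian is
$$H=H_0+V\cos(2\pi\alpha n+\theta),\qquad V\ge0. \tag{1}$$
Here $H_0$ is translation invariant with range at most $R$. Its Bloch matrix $h(k,x)$ is a trigonometric polynomial in the longitudinal momentum $k$ and the transverse momentum $x$.

We assume $\operatorname{dist}(j\alpha,\mathbb Z)\ge\kappa|j|^{-\sigma}$ for $j\neq0$. The golden mean has $\sigma=1$. By continued fractions, every orbit $\theta+2\pi\alpha j$ then enters any arc of length $b$ within $Cb^{-\sigma}$ steps. Throughout, $c$ and $C$ are positive constants that may depend on $\alpha,N,R$.

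Since $k$ is conserved, $H$ splits into chains $H_k(\theta)$, whose spectra $\Sigma_k$ do not depend on $\theta$. Let $\tau$ be the trace per cell averaged over $\theta$, so that $\tau(1)=N$. Let $\mathcal N_k(E)$ be the integrated density of states of $H_k$. Aubry duality [7] preserves $\tau$ and maps $H_k$ to
$$(\hat H_k(x)\psi)_j=h(k,x+2\pi\alpha j)\psi_j+\tfrac V2(\psi_{j+1}+\psi_{j-1}). \tag{2}$$
It maps the transverse velocity $v=i[H_k,n]$ to $\partial_x\hat H_k$.

**Ballistic states.** The transverse Drude weight of an energy set $I$ is
$$D_k(I)=\lim_{t\to\infty}t^{-2}\,\tau\!\left[\chi_I(H_k)\,(n(t)-n)^2\right],\qquad D(I)=\int D_k(I)\,\frac{dk}{2\pi}.$$
Define a measure by $\mathfrak m(I\times I')=\tau(\chi_Iv\chi_{I'}v)$. Since $n(t)-n=\int_0^tv(t')dt'$, dominated convergence shows that the limit exists and that
$$D_k(I)=\mathfrak m\{(E,E):E\in I\}. \tag{3}$$
We call $I$ *ballistic* if its Drude weight is positive.

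**Localized states.** We call an isolated part of $\Sigma_k$, with spectral projector $P$, *localized* if for all $\theta,n,n'$ and $t\ge0$
$$\|\langle n|e^{-itH_k}P|n'\rangle\|\le C(1+t)^2\exp(-c|n-n'|^{1/\sigma}). \tag{4}$$
The constants here may depend on the model. A wave packet then spreads no farther than $O(\log^\sigma t)$, and its Drude weight vanishes. If the constants are uniform in $k$, the same holds in two dimensions.

We use two examples.

**The wire model** is a Rice–Mele cycle [14] with $\mu\ge1$:
$$h=\begin{pmatrix}s&t_1+t_2e^{-ix}\\ t_1+t_2e^{ix}&-s\end{pmatrix},\qquad s=\mu\sin k,\quad t_1=\cos^2\tfrac k2,\quad t_2=\sin^2\tfrac k2. \tag{5}$$

**The dice model** is that of Ref. [6], with $J=1$, $\varphi=\pi/2$ and phases in Haldane's pattern. The R and B sites form a honeycomb lattice with Bloch matrix
$$\begin{pmatrix}M&f\\ \bar f&-M\end{pmatrix},\qquad f=1+e^{ik}+e^{ix},\quad M=2J_2[\sin k-\sin x+\sin(x-k)]. \tag{6}$$
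Each G site is joined to its six neighbors with amplitude $J_1$, and this term has norm at most $5|J_1|$. We have $|M|\le\Delta:=3\sqrt3J_2$, with equality at the zeros of $f$. A different choice of unit cell shifts the argument $n$ of the potential by a fixed integer on each sublattice. We allow any such choice.

## Topological properties.—

We first show that a Chern number forces transverse dispersion. It is known that a finite-range Chern band cannot be flat in both directions [15]; see also Ref. [16]. The next lemma assumes flatness in only one.

**Lemma 1.** *Let the lowest $r$ bands of $h$ be separated from the rest by a gap. If their energies do not depend on $x$, their total Chern number $\mathrm{Ch}$ is zero.*

*Proof.* Let $q(E)$ be the characteristic polynomial of $h$ restricted to these bands. Its coefficients are analytic near the real torus, and by assumption they depend only on $k$. Hence $q(h)$ is a Laurent polynomial in $z=e^{ix}$, with coefficients analytic in a strip $|\operatorname{Im}k|<\eta$.

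Near the torus, $q(h)$ vanishes on the lowest $r$ bands and is invertible on the others. So $\wedge^{N-r}q(h)$ has rank one there. Its range is the determinant line of the upper bands, which has Chern number $-\mathrm{Ch}$.

Take a column of this matrix that is not identically zero, and multiply it by a power of $z$ to make it a polynomial. It defines a meromorphic map from $\{|\operatorname{Im}k|<\eta\}\times\mathbb C$ to projective space, which agrees with the determinant line near the torus. After common factors are cancelled locally, its components vanish together only at isolated points. Only finitely many of these lie in $\{|\operatorname{Im}k|\le\eta/2,\ |z|\le1\}$.

Choose a small $\eta'$ such that none of them has $\operatorname{Im}k=\eta'$. The line bundle on the torus $\{\operatorname{Im}k=\eta',|z|=1\}$ then extends over the solid torus $\{\operatorname{Im}k=\eta',|z|\le1\}$, so its Chern number is zero. Letting $\eta'$ vary back to $0$ does not change the Chern number. ∎

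**Proposition 1.** *There are $c,p>0$, depending only on $N$ and $R$, with the following property. Suppose $\|H_0\|\le1$, the spectrum of $H_0$ avoids $(-\delta,\delta)$, and the negative bands have $\mathrm{Ch}\ne0$. Then, for some $k$, a negative band sweeps an interval of length at least $c\delta^p$ as $x$ varies.*

*Proof.* Fix the number $r$ of negative bands. In the space of hopping amplitudes, the gapped Hamiltonians with $\|H_0\|\le1$ form a semialgebraic set. It has finitely many components, and $\mathrm{Ch}$ is constant on each. Let $\mathcal A$ be the closure of the union of those with $\mathrm{Ch}\neq0$.

On $\mathcal A$, let $g$ be the distance from $0$ to the spectrum, and let $W$ be the largest transverse width of the lowest $r$ bands. Both functions are continuous and semialgebraic. By Lemma 1, $W=0$ implies $g=0$. For two such functions on a compact semialgebraic set, the Łojasiewicz inequality [17, Cor. 2.6.7] gives $W\ge cg^p$. ∎

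Next we locate the topological transition in the two examples.

**Proposition 2.**

(a) *In the wire model the gap at half filling is $(-1+V,1-V)$, with $|\mathrm{Ch}|=1$, for $V<1$. It is closed for $V\ge1$.*

(b) *In the dice model let $0<J_2\le c$ and $|J_1|\le J_2^3/3$. The gap at filling $1/3$ is open, with $|\mathrm{Ch}|=1$, for $V\le\Delta/3$. It is closed for $2\Delta\le V\le c$.*

*Proof.* The potential moves the spectrum by at most $V$, and $\mathrm{Ch}$ is constant while the gap stays open [3]. In a gap, $\mathcal N_k(E)$ is independent of $k$, because the Fermi projector is norm continuous in $k$. In both models the gap in question has $\mathcal N_k=1$.

(a) Write $h=\mathbf d\cdot\boldsymbol\sigma$. Then $|\mathbf d|^2\ge\mu^2\sin^2k+\cos^2k\ge1$. The direction $(-1,0,0)$ is attained only at $(\pi,\pi)$, with nonzero Jacobian, so $|\mathrm{Ch}|=1$. At $k=0$ we have $h=\sigma_x$, and so $\Sigma_0=\{\pm1\}+[-V,V]$. This fixes the gap edges for $V<1$. For $V\ge1$ it is a single interval.

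(b) For small $J_2$ we have $|f|^2+M^2\ge(0.9\Delta)^2$. At $J_1=V=0$ the lowest band is therefore Haldane's band [1], lying at least $0.9\Delta$ below the G level at $E=0$. This gap survives when $2V+10|J_1|<0.9\Delta$, which proves the first claim.

Now let $2\Delta\le V\le c$, and first put $J_1=0$. The G sites contribute $\pi^{-1}\arccos(-E/V)$ to $\mathcal N_k$. At $k=\pi$ the honeycomb spectrum avoids $(-1+V,1-V)$. Hence $\mathcal N_\pi(E)>1$ for $E>-V$.

At $k=2\pi/3$ we have $|f|=|e^{ix}-e^{ix_D}|$ with $x_D=-2\pi/3$. Put $\beta_0=\pi\operatorname{dist}(\alpha,\mathbb Z)$ and define two projectors on clean honeycomb states:

- $\Pi_1$ selects the upper band for $|x-x_D|<\beta_0$ and the lower band for $|x-x_D|<V/8$.
- $\Pi_2$ selects the rest of the upper band.

The potential changes $x$ by $\pm2\pi\alpha$, so it has no matrix elements within $\Pi_1$. Thus $H_k\ge-\Delta-V/8$ on $\Pi_1$. On $\Pi_2$ we have $H_k\ge g_0-V$, where $g_0=2\sin(\beta_0/2)$. The coupling between them is at most $V$. As a quadratic form on $\Pi_1+\Pi_2$, therefore,
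$$H_k\ge-\Delta-\frac V8-\frac{V^2}{g_0-V}>-\frac{3V}4 .$$
Since $\tau(\Pi_1+\Pi_2)=1+V/8\pi$, the min-max principle bounds the honeycomb contribution to $\mathcal N_k(E)$ by $1-V/8\pi$ for $E\le-3V/4$. For $E\le-V+V^3/200$ the G sites add less than $V/8\pi$. So $\mathcal N_{2\pi/3}(E)<1$ there.

Restoring $J_1$ shifts energies by at most $5|J_1|<V^3/400$. At $E_*=-V+V^3/400$ we obtain $\mathcal N_{2\pi/3}(E_*)<1<\mathcal N_\pi(E_*)$. By monotonicity, no energy has $\mathcal N_k=1$ for all $k$. ∎

## Localization phase transition.—

One notion, applied to $H_k$ and to its dual, yields both localization and ballistic transport.

Let $A(\theta)$ be either chain, with $\theta$ standing for $x$ in the dual case. Let $A_\Lambda$ be its restriction to a box of $L$ cells, or of $L$ clusters in a fixed regrouping of the sites. Let $\Gamma_\pm$ be the hoppings into the box across its two ends. Put
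$$F(\theta)=\det(A_\Lambda-z),\qquad T(\theta)=\max_\pm\|\Gamma_\mp^*(A_\Lambda-z)^{-1}\Gamma_\pm\|.$$
We say that $A$ has *barriers* at $z$, with constants $(B,\gamma,d)$, if for every $L$ exceeding the hopping range there is an arc of phases of length $1/dL$ on which $F\ne0$ and
$$T\le Be^{-\gamma L}.$$
By the Diophantine condition, every stretch of $CL^\sigma$ cells then contains a box obeying this bound.

We produce barriers by making the phase complex, following Herman [18] and Sorets and Spencer [19].

**Lemma 2.** *Let $F\not\equiv0$ have degree at most $dL$ in $\theta$. Then $|F|\ge\frac12\max_{\mathbb R}|F|$ on an arc of length $1/dL$. If $F\neq0$ and $T\le b$ on both lines $\operatorname{Im}\theta=\pm\varepsilon$, then $T\le2e^{dL\varepsilon}b$ on this arc.*

*Proof.* Bernstein's inequality $|F'|\le dL\max_{\mathbb R}|F|$ gives the arc. On the two lines, $|F|\le e^{dL\varepsilon}\max_{\mathbb R}|F|$. By Cramer's rule, $F\,\Gamma_\mp^*(A_\Lambda-z)^{-1}\Gamma_\pm$ is entire and periodic. The maximum principle bounds it on the real axis by $be^{dL\varepsilon}\max_{\mathbb R}|F|$. Divide by $|F|$. ∎

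Barriers in $H_k$ confine the motion. This argument follows the ideas of Refs. [20,21].

**Lemma 3.** *Let $E_1,E_2\notin\Sigma_k$. Suppose $H_k$ has barriers, with uniform constants, at all $z=E+i\eta$ with $E_1\le E\le E_2$ and $|\eta|\le\eta_0$. Then $\Sigma_k\cap[E_1,E_2]$ is localized.*

*Proof.* Write $e^{-itH_k}P$ as an integral of $e^{-itz}(H_k-z)^{-1}$ around the rectangle through $E_1,E_2$ of half-height $\eta=\min(\eta_0,1/t)$. On it $|e^{-itz}|\le e$.

On the vertical sides the resolvent decays exponentially, by the Combes–Thomas estimate. On the horizontal sides, choose a barrier between $n$ and $n'$ with $L\approx c|n-n'|^{1/\sigma}$. The resolvent identity, applied once at each end of the box, gives $\|\langle n|(H_k-z)^{-1}|n'\rangle\|\le\eta^{-2}T$. This proves (4). ∎

The constants in (4) depend only on the barrier constants, the size of the hopping and of the rectangle, and the distance of $E_1,E_2$ from $\Sigma_k$.

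Barriers in the dual have the opposite effect. Part (a) below adapts Bourgain's argument for positive measure of the spectrum [22]. Part (b) uses Gallagher's large-sieve inequality [23]. Earlier duality proofs of ballistic transport start from localization of the dual [13], whereas barriers suffice here.

**Lemma 4.** *Suppose $\hat H_k$ has barriers with constants $(B,\gamma,d)$ at every $E$ in a compact interval $I$.*

(a) *The points of $I\setminus\Sigma_k$ within distance $yB$ of $\Sigma_k$ have measure at most $B\,\omega(y)$. Here $\omega(y)\to0$ as $y\to0$, and $\omega$ depends only on $\gamma,d,\alpha,N,R$.*

(b) *The Drude weight satisfies*
$$D_k(I)\ge\frac{|\Sigma_k\cap I|^2}{512\pi^4N}. \tag{7}$$

*Proof. Approximate eigenvectors.* Put $\ell=\ell_L=\lceil CL^\sigma\rceil$ and $\epsilon_L=4eBe^{-\gamma L}$. Let $S_L$ be the compact set of energies $E$ for which some phase $x$ and some unit vector $\psi$ supported in $[1,\ell]$ satisfy
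$$\|(\hat H_k(x)-E)\psi\|\le\epsilon_L .$$
Every point of $S_L$ is within $\epsilon_L$ of $\Sigma_k$. We claim that $S_L$ contains $\Sigma_k\cap\operatorname{int}I$.

By Sch'nol's theorem, it suffices to treat energies with a polynomially bounded solution $u$. Choose $j_0$ to maximize $\|u_j\|e^{-|j|/\ell}$, and normalize $\|u_{j_0}\|=1$. Then $\|u_j\|\le e$ for $|j-j_0|\le\ell$. Choose a barrier on each side of $j_0$, within distance $\ell/3$.

Inside each barrier, $u$ is the sum of two terms, generated by its values just beyond the inner and the outer end. Drop the outer term, and set $u=0$ beyond the barrier. The result has norm at least one. It fails the eigenvalue equation at only four sites, by at most $eT$ at each. A translation proves the claim.

*(a)* Let $Y$ be the compression of $(\hat H_k(x)-E)^2$ to $[1,\ell]$. The equation $\det(Y-\epsilon_L^2)=0$ defines a real algebraic set in the variables $(\cos x,\sin x,E)$, of degree at most $2NR\ell$. By Milnor's bound [24] it has at most $C\ell^3$ components. Its projection to the $E$ axis lies in $S_L$ and contains the right endpoint of each component of $S_L$. So $S_L$ also has at most $C\ell^3$ components.

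A gap of $\Sigma_k$ inside $\operatorname{int}I$ that is longer than $2\epsilon_L$ has its endpoints in $S_L$ and its midpoint outside $S_L$. There are therefore at most $C\ell_L^3$ such gaps. Each gap contributes at most $\min(\text{length},2yB)$ to the measure in question, and the two ends of $I$ contribute at most $4yB$. For any $L_0$, the measure is thus at most
$$CB\Big(y\,\ell_{L_0}^3+\sum_{L\ge L_0}e^{-\gamma L}\ell_{L+1}^3\Big).$$
Take $L_0$ large and then $y$ small.

*(b)* Fix $E\in\Sigma_k\cap\operatorname{int}I$, and let $G(x)=(\hat H_k(x)-E-i\eta)^{-1}$. Choose $L=O(\log\eta^{-1})$ with $\epsilon_L\le\eta$, and take $x_0,\psi$ as above. By Jensen's inequality, $\operatorname{Im}\langle\psi,G(x_0)\psi\rangle\ge1/2\eta$.

Let $\phi(x)$ be the Hilbert–Schmidt norm of the block of $G(x)$ on $[1,2\ell]$. Translating $\psi$ shows that $\phi\ge1/2\eta$ at the $\ell$ phases $x_0-2\pi\alpha j$, $0\le j<\ell$. These phases are at least $b=2\pi\kappa\ell^{-\sigma}$ apart. On an arc of length $b$ around each of them,
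$$\frac1{4\eta^2}\le\frac1b\int\phi^2+2\int\phi\,|\phi'|.$$
Over the whole circle, $\int\phi^2\le4\pi\ell\,\tau|G|^2$ and $\int|\phi'|^2\le4\pi\ell\,\tau|\partial_xG|^2$. Summing over the disjoint arcs and dividing by $\ell$ gives
$$\frac1{16\pi}\le\frac\eta b\,\eta\tau|G|^2+2\big(\eta\tau|G|^2\big)^{1/2}\big(\eta^3\tau|\partial_xG|^2\big)^{1/2}.$$

Let $\eta\to0$. Then $\eta/b\to0$. For almost every $E$, $\eta\tau|G|^2$ tends to $\pi\rho(E)<\infty$, where $\rho=\mathcal N_k'$. Hence
$$\liminf_{\eta\to0}\eta^3\tau|\partial_xG|^2\ge\frac1{1024\pi^3\rho(E)}. \tag{8}$$

On the other hand, $\partial_xG=-GvG$, so
$$\tau|\partial_xG|^2=\int\frac{\mathfrak m(dE_1,dE_2)}{|E_1-E-i\eta|^2\,|E_2-E-i\eta|^2}.$$
The integral of $\eta^3$ times this kernel over all real $E$ equals $2\pi\eta^2/[(E_1-E_2)^2+4\eta^2]\le\pi/2$. The integral over $E\in I$ tends to zero unless $E_1=E_2\in I$. By (3),
$$\limsup_{\eta\to0}\int_I\eta^3\tau|\partial_xG|^2\,dE\le\frac\pi2D_k(I).$$
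Fatou's lemma and (8) give $D_k(I)\ge(512\pi^4)^{-1}\int_{\Sigma_k\cap I}dE/\rho$. The Cauchy–Schwarz inequality and $\int\rho\le N$ give (7). ∎

To find dual barriers, suppose that $\|(h(k,x)-E)^{-1}\|\le K$ on the line $\operatorname{Im}x=\varepsilon$, for a real $E$. Taking adjoints gives the same bound on $\operatorname{Im}x=-\varepsilon$. Conjugating (2) by $e^{\pm\nu j}$ turns its hopping into an operator of norm at most $V\cosh\nu$. If $KV\cosh\nu<1$, a Neumann series gives, on both lines,
$$T\le\frac{V^2}{4}\,\frac{K\,e^{-\nu(L-1)}}{1-KV\cosh\nu}. \tag{9}$$
By Lemma 2, this yields barriers with $\gamma=\nu-d\varepsilon$ whenever $\nu>d\varepsilon$.

**Proposition 3.** *Let $\|H_0\|\le1$. Suppose that at $V=0$ some $\Sigma_{k_0}$ contains an interval $\mathcal J$ of length $W$. Then $D(\mathcal J)\ge cW^{3N}$ for all $V\le cW^N$.*

*Proof.* Choose $E_0$ in the middle third of $\mathcal J$, at distance at least $W/7N$ from the $N$ eigenvalues of $h(k_0,0)$. The trigonometric polynomial $\det(h(k_0,x)-E_0)$ has degree at most $NR$, and modulus at least $cW^N$ at $x=0$.

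Every nonzero polynomial of this degree is free of zeros on some line $\operatorname{Im}x=\varepsilon\in[\frac12,1]$. By compactness of the unit sphere of such polynomials, the line can be chosen so that the modulus on it is at least $c$ times the maximum on the real axis. Cramer's rule now gives
$$\|(h(k,x)-E)^{-1}\|\le K=CW^{-N}$$
on this line, for $|k-k_0|\le w$ and $|E-E_0|\le w$. Here $w=c_1W^N$ with $c_1$ small.

Take $d=NR$ and $\nu=NR+1$. For $V\le cw$, (9) gives dual barriers on $I=[E_0-w,E_0+w]\subset\mathcal J$, with $B=w$ and $\gamma=1$.

Every point of $I$ lies within $V+C|k-k_0|$ of $\Sigma_k$. If $V$ and $|k-k_0|$ are at most $c_2w$, with $c_2$ small, Lemma 4(a) gives $|\Sigma_k\cap I|\ge w$. Lemma 4(b) then gives $D_k(I)\ge cw^2$. Integrate over $k$. ∎

Propositions 1 and 3 together prove our main result, with $q=Np$.

**Theorem 1 (topological protection).** *There are $q=q(N,R)$ and $c=c(\alpha,N,R)>0$ with the following property. Let $\|H_0\|\le1$, let the spectrum of $H_0$ avoid $(-\delta,\delta)$, and let the negative bands have $\mathrm{Ch}\neq0$. Then*
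$$D\big((-\infty,0)\big)\ge c\,\delta^{3q}\qquad\text{for all }V\le c\,\delta^{q}.$$

The topological hypothesis is essential. An insulator made of decoupled wires has $D=0$ at every $V$.

At strong potential, $V\ge C\|H_0\|$, every model is localized, as expected from Ref. [25]. Indeed, take $\operatorname{Im}\theta=\pm2$, $|\operatorname{Re}z|\le2V$ and $|\operatorname{Im}z|\le V/2$. Then $|V\cos(2\pi\alpha n+\theta)-z|\ge V$, while $H_0$ conjugated by $e^{\pm(2N+1)n}$ has norm at most $V/2$. Lemmas 2 and 3 apply with $d=N$.

So every Chern insulator in the class (1), including the one simulated in Ref. [6], passes from a ballistic regime to a localized one. We now show that this need not happen at the gap closing.

**Theorem 2 (separate transitions).** *For every $\xi\in(0,\frac12)$ there is a $\mu_0$ such that the following holds in the wire model for all $\mu\ge\mu_0$ and all $V$. Put $\lambda=4\mu V$.*

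(a) *If $|\sin k|\le\lambda-\xi$, all of $\Sigma_k$ is localized, uniformly in $k$.*

(b) *If $|\sin k|\ge\lambda+\xi$, the lower band has $D_k\ge c_\xi\mu^{-2}$.*

*Hence the last ballistic states disappear, and the whole spectrum localizes, at*
$$V_{\rm loc}=\frac{1+o(1)}{4\mu}\qquad(\mu\to\infty),$$
*although the gap stays open with $|\mathrm{Ch}|=1$ up to $V=1$.*

*Proof of (a).* Let $t=\max(t_1,t_2)$ and $u=\min(t_1,t_2)$, so that $tu=\frac14\sin^2k$ and $t\geq\frac12$. Group the sites into dimers joined by the bond $t$. Their levels are $\pm\Omega$, with $\Omega=\sqrt{s^2+t^2}\ge\mu|\sin k|$.

A box of $L$ dimers is tridiagonal, so $T=u(tu)^L/|F|$. For real $\theta$, adding an imaginary part to $E$ only increases $|F|$. By Lemma 2 with $d=2$, it suffices to show, for real $E$, that $F\not\equiv0$ and
$$\max_{\mathbb R}|F|\ge(e^\gamma tu)^L. \tag{10}$$
Let $c_0$ be a small constant, fixed below.

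Suppose first that $V\ge c_0\Omega$. The leading Fourier coefficient of $F$ has modulus $(V/2)^{2L}$, and $V^2/4\ge c_0^2\mu^2tu$. This proves (10) for all $E$ once $\mu$ is large.

Now suppose $V<c_0\Omega$. Since $|\sin k|\le\lambda$, we have $u^2/\Omega\le tu/\Omega\le V$. The clean bands $\pm(\Omega^2+u^2+2tu\cos x)^{1/2}$ thus lie within $3V$ of $\pm\Omega$, and $\Sigma_k$ lies within $4V$. It suffices to treat the windows $|E\pm\Omega|\le5V$. We take the lower one; the upper one is identical.

Let $P$ project onto the lower dimer levels and put $Q=1-P$. The projected potential is diagonal, with entries $V|a|\cos(2\pi\alpha n+\theta+\text{const})$. For dimers inside a cell, $a=1$. Otherwise $a$ is the average of $1$ and $e^{2\pi i\alpha}$, weighted by the probabilities on the two sites. In both cases
$$|a|\ge a_0:=|\cos\pi\alpha|>0,\qquad |a|\ge1-s^{-2}.$$

Put $\operatorname{Im}\theta=\varepsilon$. The $Q$ block of $H_\Lambda-E$ equals $2\Omega[1+O(c_0e^\varepsilon+\mu^{-1})]$. The weak bonds have $P$ block of norm at most $tu/\Omega\le V$. Eliminating $Q$ adds $O((u+Ve^\varepsilon)^2/\Omega)$. The Schur complement is therefore
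$$\tfrac12V|a|e^\varepsilon\left[e^{-i\operatorname{Re}\theta}\,U+O(e^{-\varepsilon}+c_0e^\varepsilon)\right],$$
where $U$ is a diagonal unitary matrix.

When the errors are small, $F$ winds $-L$ times along this line. By Jensen's formula, the mean of $\log|F|$ is a convex function of $\varepsilon$, and its slope here is $L$. Following the tangent back to $\varepsilon=0$ gives
$$L^{-1}\log\max_{\mathbb R}|F|\ge\log(V\Omega|a|)-O(e^{-\varepsilon}+c_0e^\varepsilon+\mu^{-1}).$$
Choose $\varepsilon$ large, then $c_0$ small, then $\mu_0$ large, so that the error is below $\xi/5$.

Finally, $V\Omega|a|/tu\ge\lambda|a|/|\sin k|$. If $|\sin k|\le a_0\xi/2$, this is at least $2$. Otherwise $|a|\to1$ as $\mu\to\infty$, and the ratio is at least $1+\xi/2$. So (10) holds with $\gamma=\xi/5$, and Lemma 3 applies uniformly in $k$.

*Proof of (b).* Take $\sin k>0$; the other sign exchanges the sublattices. Write $E=-s+y/\mu$, and let $g=t_1+t_2S$, where $S$ is the shift. Apply $H_k-E$ to a trial vector $(-g^*\psi/2s,\ \psi)$. Up to $O(\mu^{-2})$, only the second component survives, and it equals $\mu^{-1}(\mathcal M-y)\psi$, with
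$$\mathcal M=\frac\lambda4\cos(2\pi\alpha n+\theta)-\frac{\sin k}{8}(S+S^*)-\frac{t_1^2+t_2^2}{2\sin k}.$$
For irrational $\alpha$, the spectrum of $b(S+S^*)+A\cos(2\pi\alpha n+\theta)$ has measure $\big|4|b|-2|A|\big|$ [26]. So a set of energies of measure at least $\xi/2\mu$ lies within $O(\mu^{-2})$ of $\Sigma_k$. It is contained in an interval $I=\{|y|\le C_\xi\}$.

For $E\in I$ we have $\det(h-E)=-2t_1t_2\cos x+O_\xi(1)$. On $\operatorname{Im}x=\varepsilon$ we may therefore take
$$K=\frac{2s+O(e^\varepsilon)}{t_1t_2\,(e^\varepsilon-C_\xi')}.$$
Put $\nu=\varepsilon+\xi/4$. Letting $\mu$ and then $\varepsilon$ tend to infinity,
$$KV\cosh\nu=\frac{\lambda}{\sin k}\,e^{\xi/4}+o(1),\qquad \frac{\lambda}{\sin k}\le1-\xi .$$
We can thus fix $\varepsilon$ so that $KV\cosh\nu\le1-\xi/2$ for all large $\mu$.

Each of $e^{ix}$ and $e^{-ix}$ occurs in only $L$ rows of the dual box, so $d=1$. Equation (9) gives dual barriers on $I$ with $B=O_\xi(\mu^{-1})$ and $\gamma=\xi/4$. Lemma 4(a) gives $|\Sigma_k\cap I|\ge\xi/4\mu$ for large $\mu$, and (7) completes the proof. ∎

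After rescaling to $\|H_0\|=1$, the wire model has $\delta\approx1/\mu$ and $V_{\rm loc}\approx\delta^2/4$. The exponent in Theorem 1 must therefore satisfy $q\ge2$. Replacing $k$ by a multiple of $k$ in (5) gives the same thresholds for any nonzero Chern number.

In the dice model the two transitions separate in both directions.

**Theorem 3 (coexistence).** *In the dice model let $0<J_2\le c$, $|J_1|\le J_2^3/3$ and $CJ_2^2\le V\le c$. Then $D([-2.9,-2])\ge c$, and the lowest band is localized for all $|k-\pi|\le V/C$.*

Both sets of states lie below $E=-1/2$, so they are occupied at filling $1/3$. By Proposition 2, the gap is open for $V\le\sqrt3J_2$ and closed for $6\sqrt3J_2\le V\le c$. For small $J_2$, localized states therefore appear deep inside the topological phase, and ballistic states survive far beyond it.

*Proof.* At $k=0$ and $J_1=J_2=0$, the lowest band $-|2+e^{ix}|$ sweeps $[-3,-1]$. For small $J_1,J_2$ it still covers $[-2.9,-2]$. Proposition 3, after rescaling, gives the first claim.

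At $k=\pi$ and $J_1=J_2=0$, the chain splits into R–B dimers with levels $\pm1$ and G sites with level $0$. Group each dimer with one G site, and let $P$ project onto the levels $-1$. The remaining hopping $A_1$ has norm $O(|k-\pi|+J_2)$.

The Haldane term has opposite signs on R and B, so its $P$ block vanishes. The $P$ block of the $J_1$ term vanishes too, because that term always involves a G site. Hence $PA_1P=O(|k-\pi|)$. The clean lowest band is then $-1+O(|k-\pi|+J_2^2)$, and with the potential it lies within $2V$ of $-1$.

The projected potential has entries $V|a|\cos(2\pi\alpha n+\theta+\text{const})$. Here $|a|=|\cos\pi\alpha j|>0$, where $j$ is the cell offset between the two sites of a dimer. Fix $\varepsilon$ with $|a|\sinh\varepsilon\ge6$, and put $\nu=3\varepsilon+1$.

Let $\operatorname{Im}\theta=\pm\varepsilon$, $|\operatorname{Re}z+1|\le3V$ and $|\operatorname{Im}z|\le V$, and conjugate the box by $e^{\pm\nu n}$. The block of $1-P$ has a bounded inverse. The Schur complement is a diagonal matrix with entries of modulus at least $2V$, plus a remainder of norm
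$$O(|k-\pi|+J_2^2+V^2)\le V .$$
So $T\le CV^{-1}e^{-\nu L}$ on both lines. Lemma 2 with $d=3$ gives barriers with $\gamma=1$, and Lemma 3 gives localization. ∎

## Summary.—

A nonzero Chern number forces a finite-range band to disperse across the stripes. This dispersion sustains ballistic transport up to a potential strength bounded below by a power of the gap. The protection need not last until the gap closes. In the wire model it ends at $V\approx1/4\mu$, while the topological phase extends to $V=1$. In the dice model, localized and ballistic states can coexist on both sides of the gap closing. The coincidence reported in Ref. [6] is therefore not a general property of that model.

Three questions remain open. We have not located the thresholds at the values $J_1=0.3$, $J_2=0.275$ used in Ref. [6]. We have not found the optimal exponent $q$. Our localization statement is the dynamical bound (4), valid for every phase, and we do not claim pure point spectrum.

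With $k$ read as a pump parameter, the wire model is a Rice–Mele pump in an incommensurate lattice, of the type realized with ultracold atoms [10]. Theorem 2 predicts that, for large $\mu$, a cloud released at a fixed point of the cycle expands ballistically when $|\sin k|>4\mu V$ and stays confined when $|\sin k|<4\mu V$.

## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[2] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[3] J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

[4] F. Germinet, A. Klein, and J. Schenker, Ann. of Math. **166**, 215 (2007).

[5] G. Panati, C. Rojas-Molina, and V. Rossi, arXiv:2604.27194.

[6] S. Cheng, R. Asgari, and Gao Xianlong, arXiv:2212.04082.

[7] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[8] M. M. Wauters, A. Russomanno, R. Citro, G. E. Santoro, and L. Privitera, arXiv:1907.02543.

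[9] A. L. C. Hayward *et al.*, arXiv:2010.15249.

[10] S. Nakajima *et al.*, Nat. Phys. **17**, 844 (2021), arXiv:2007.06817.

[11] T. Lou, H. Wang, H. Ji, and H. Liu, arXiv:2606.31604.

[12] Z. Zhao, Commun. Math. Phys. **347**, 511 (2016).

[13] I. Kachkovskiy, arXiv:2001.01314; L. Ge and I. Kachkovskiy, arXiv:2009.02896.

[14] M. J. Rice and E. J. Mele, Phys. Rev. Lett. **49**, 1455 (1982).

[15] L. Chen, T. Mazaheri, A. Seidel, and X. Tang, arXiv:1311.4956.

[16] P. Sathe, F. Harper, and R. Roy, arXiv:2008.05528.

[17] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[18] M. Herman, Comment. Math. Helv. **58**, 453 (1983).

[19] E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).

[20] D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. **20**, 799 (2007).

[21] S. Jitomirskaya and M. Powell, arXiv:2110.11883.

[22] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton University Press, 2005).

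[23] P. X. Gallagher, Mathematika **14**, 14 (1967).

[24] J. Milnor, Proc. Amer. Math. Soc. **15**, 275 (1964).

[25] S. Klein, arXiv:1609.02973.

[26] A. Avila and R. Krikorian, Ann. of Math. **164**, 911 (2006).
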